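\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}

\begin{document}
\allowdisplaybreaks
\title{Minimax Rates for Comparing Exchangeable Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to decide whether two networks, observed on unrelated sets of nodes, come from the same exchangeable random graph model. Suppose that each network has $n$ nodes and sparsity $\rho$, and that the graphons are $\alpha$-H\"older, $\alpha\le1$, on a $d$-dimensional latent space. With $s=\alpha/d$, the smallest detectable squared $L^2$ distance between the two models is, up to constants,
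$$
\frac1{\sqrt n}+\frac{\log(1+n\rho)}{n\rho}+\left(\frac{\sqrt{\log n}}{n^{3/2}\rho}\right)^{2s/(2s+1)} .
$$
This holds at every density when $s>1/4$, and for every $s$ when the average degree is at most $\sqrt n$. The rate is attained by a single test that does not use the smoothness or the dimension, and whose level is guaranteed in finite samples for all graphons. For the tolerant version of the problem we determine the exponent in all regimes.
\end{abstract}

\section{Introduction}
Many questions about network data are comparisons. One may ask whether friendships form in the same way in two schools, or whether a system has changed between two periods in which different individuals were observed. The two networks then have no nodes in common, so their adjacency matrices cannot be compared entry by entry. What can be compared are the mechanisms that generated them.

Exchangeable random graphs give this question a precise form. The generating mechanism is a graphon, defined up to measure-preserving transforms. \citet{Lei21} showed that a large class of graphons can be represented by probability distributions on a Kre\u{\i}n space, called graph root distributions (GRDs). He proposed the two-sample problem as a leading application: estimate the two GRDs, then compare them. For estimating graphons there is a well developed minimax theory \citep{GLZ15,KTV17,Xu18}. For comparing them we know of no such theory over nonparametric classes. In particular, it has not been known whether comparison is easier than estimation, or how much is lost by not observing the latent positions.

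This paper answers these questions. The main results are as follows.
\begin{enumerate}
\item We determine the minimax separation rate for two-sample testing of H\"older graphons, including its logarithmic factors (Theorem~\ref{thm:main}). Its nonparametric term has the classical form for testing a function of $2d$ variables, but with $n^{3/2}\rho$ in place of the number of edges $n^2\rho$. Hiding the latent positions thus costs a factor of about $\sqrt n$ in effective sample size. For rough graphons, testing is still polynomially easier than estimation.
\item We construct a statistic that approximates the squared distance between two arbitrary graphons within constant factors and an explicit additive error (Theorem~\ref{thm:oracle}). It yields a test that has the stated level for all graphons, is consistent against every fixed alternative whenever $n\rho\to\infty$, and attains the minimax rate adaptively (Theorem~\ref{thm:test}).
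\item The nonparametric lower bound comes from a detection threshold for block models with a random connectivity matrix and more than $\sqrt n$ blocks (Proposition~\ref{pro:random}). It applies even when one of the two models is known.
\item For tolerant testing, in which the null hypothesis allows a small nonzero distance, we find the optimal exponent for all $\alpha\le1$, all $d$ and all polynomial average degrees (Theorem~\ref{thm:tolerant}).
\end{enumerate}
Two limitations should be stated at once. The test is not computable in polynomial time, as is also the case for the least squares estimators of minimax graphon estimation. And for exact equality, we do not determine the rate when the graphs are both dense and very rough, that is, when $s\le1/4$ and $n\rho\ge n^{1/2+2s}$.

\subsection*{Related work.}
Minimax two-sample tests for graphs on a common set of nodes were obtained by \citet{GGCL20}. For unmatched nodes, \citet{Tang17} and \citet{ATP20} gave consistent tests for random dot-product graphs of fixed rank. Tests based on network statistics and subgraph counts are studied by \citet{GGCL17}, \citet{Shao22} and \citet{Dan26}, and a test based on degree sorting by \citet{SVG22}. Testing an Erd\H os--R\'enyi null against block models is treated by \citet{BMNN16} and \citet{JKL21}; see also the survey of \citet{GM21}. Our alternative consists of all pairs of H\"older graphons at a given distance, with no assumption on rank, eigengaps, degrees or the moments in which they differ.

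Several ingredients are borrowed. Approximation by block models follows \citet{GLZ15} and \citet{KTV17}. Debiased and penalized sums of squares are standard in nonparametric testing and functional estimation \citep{IS03,LM00,Baraud02}, and related count statistics are used for discrete distributions \citep{CDVV14}. The passage from couplings to permutations is an argument of \citet{Pikhurko10}. Proposition~\ref{pro:planted} is a variant, for growing parameters, of the second moment bound of \citet{BMNN16}. Reducing a transport problem to tolerant uniformity testing is an idea we take from \citet{NWR22}.

\section{Background}
\subsection{Exchangeable random graphs and their distance}
A \emph{model} is a pair $M=(W,\mu)$, where $\mu$ is a probability measure on $[0,1]^d$ and $W:[0,1]^d\times[0,1]^d\to[0,1]$ is symmetric and measurable. Given $n$ and $\rho\in(0,1]$, draw $x_1,\dots,x_n$ independently from $\mu$, put $\Theta_{uv}=W(x_u,x_v)$, and draw the edges independently as
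$$A_{uv}\sim{\rm Bernoulli}(\rho\,\Theta_{uv}),\qquad 1\le u<v\le n .$$
We write $D=n\rho$ for the scale of the average degree. Every graphon is a model with $d=1$. A GRD gives a model through $W(x,y)=\langle Z(x),Z(y)\rangle_{\mathcal K}$, where $Z$ is an inverse transform sampling map \citep{Lei21}.

\begin{definition}[Distance between models]
For $M=(W,\mu)$ and $M'=(W',\mu')$, let
$$\delta^2(M,M')=\inf_\xi\iint\{W(x,y)-W'(x',y')\}^2\,\xi(dx,dx')\,\xi(dy,dy'),$$
where $\xi$ ranges over couplings of $\mu$ and $\mu'$.
\end{definition}
This is the usual $L^2$ distance between graphons. It satisfies the triangle inequality, dominates the cut distance, and vanishes exactly when the two models generate the same random graphs \citep{Lovasz12,Janson13}. For two GRDs, it compares the inner products $\langle Z_1,Z_2\rangle_{\mathcal K}$ and $\langle Z_1',Z_2'\rangle_{\mathcal K}$ under the best coupling.

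\begin{definition}[H\"older class]
For $\alpha\in(0,1]$ and $L>0$, the class $\cH=\cH(\alpha,d,L)$ consists of all models, with $\mu$ arbitrary, such that $|W(x,y)-W(x',y)|\le L\|x-x'\|_\infty^\alpha$ for all $x,x',y$. We write $s=\alpha/d$.
\end{definition}
For example, a GRD supported on a Lipschitz image of $[0,1]^d$ gives a model in $\cH(1,d,L)$ for some $L$.

\subsection{The testing problems}
We observe independent graphs $A$ and $A'$ from $M$ and $M'$, with the same $n$ and the same known $\rho$. We assume $D\ge1$. The \emph{total error} of a test is the sum of its worst-case type I and type II errors over $M,M'\in\cH$. Let $r_n$ be the infimum of all $r$ for which some test of
$$H_0:\ \delta(M,M')=0\qquad\text{against}\qquad H_1:\ \delta(M,M')\ge r$$
has total error at most $1/3$. Define $\tilde r_n$ in the same way for the \emph{tolerant} problem
$$H_0:\ \delta(M,M')\le r\qquad\text{against}\qquad H_1:\ \delta(M,M')\ge 30r .$$
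The constant $30$ may be replaced by any larger one. Throughout, $a\lesssim b$ means $a\le Cb$ for a constant that does not depend on $n$ or $\rho$.

\section{Minimax separation rates}\label{sec:rates}
Define
\begin{equation}\label{eq:eta}
\eta_n=\frac1{\sqrt n}+\frac{\log(1+D)}{D}+\left(\frac{\sqrt{\log n}}{D\sqrt n}\right)^{2s/(2s+1)} .
\end{equation}

\begin{theorem}[Two-sample testing]\label{thm:main}
Fix $\alpha,d,L$ and $\gamma<1/2+2s$. There are constants $c,C>0$ such that, for all large $n$ and all $\rho\in(0,1]$ with $1\le n\rho\le n^\gamma$,
$$c\,\eta_n\le r_n^2\le C\,\eta_n .$$
The lower bound remains true if $M$ is known.
\end{theorem}
If $s>1/4$, one can take $\gamma=1$, so that all densities are covered. For any $s$, one can take $\gamma=1/2$. When $M$ is known we can simulate $A$, so $\eta_n$ is also the minimax rate of goodness-of-fit testing for the least favorable null in $\cH$.

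The first term of \eqref{eq:eta} comes from sampling the latent positions, and the second from learning the position of a node from about $D$ edges. The third has the following explanation. A block model with $k$ blocks approximates the graphon with squared error about $k^{-2s}$. The debiased sum of squares of its $k^2$ block averages has standard deviation about $k/(n^2\rho)$. Searching over $k^n$ labelings multiplies this by $\sqrt{n\log k}$. Balancing the result against $k^{-2s}$ gives the third term. The lower bound shows that no method avoids the cost of this search.

\paragraph{Comparison to estimation.} For $d=1$, the minimax squared error for estimating $\Theta$ has order $(n^2\rho)^{-s/(1+s)}+\log(1+D)/D$ \citep{KTV17,Xu18}. Its first term is the rate for regression with observed positions, so in that regime hiding the positions is free. For testing it is not free: the classical rate with observed positions is $(n^2\rho)^{-2s/(2s+1)}$ \citep{IS03}. For instance, take $\alpha=1/4$, $d=1$ and $D=\sqrt n$. Up to logarithms, estimation has rate $n^{-3/10}$, two-sample testing has rate $n^{-1/3}$, and testing with observed positions has rate $n^{-1/2}$.

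\begin{theorem}[Tolerant testing]\label{thm:tolerant}
Under the conditions of Theorem~\ref{thm:main}, $\tilde r_n^2\asymp\eta_n$. If instead $n\rho\ge n^{1/2+2s}$, then
$$(n\log n)^{-2s}\lesssim\tilde r_n^2\lesssim n^{-2s}\log n .$$
Consequently, for every $\alpha\le1$, every $d$, and $n\rho=n^\gamma$ with $\gamma\in(0,1]$, we have $\tilde r_n^2=n^{-\omega+o(1)}$, where
$$\omega=\min\left\{\frac12,\ 2s,\ \gamma,\ \frac{s(1+2\gamma)}{2s+1}\right\}.$$
\end{theorem}
The upper bounds are proved in Section~\ref{sec:test} and the lower bounds in Section~\ref{sec:lower}.

\section{An adaptive two-sample test}\label{sec:test}
\subsection{Separate and pooled block fits}
The statistic measures how much fit is lost when both graphs must share one block model. In this subsection and the next, $n\ge16$ is a power of two, and $k$ ranges over $\{2,4,8,\dots,n/8\}$. Put $m=n/k$.

A \emph{labeling} is a map $z:[n]\to[k]$ that takes each value $m$ times. It divides the node pairs of one graph into $k(k+1)/2$ cells, according to the unordered pair of labels. Two labelings $z,z'$, one for each graph, give a \emph{pooled} partition, in which cells with the same pair of labels are merged. For a partition $\cC$ of either kind, let $N_c$ be the number of node pairs in cell $c$, and $S_c$ the number of edges. Define
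$$Q(\cC)=\sum_{c\in\cC}\frac{\tilde S_c(\tilde S_c-1)}{N_c-1},\qquad \tilde S_c=\min\{S_c,\tau_k\},\qquad \tau_k=10(2\rho m^2+\log n).$$
The truncation prevents a labeling from gaining much by packing edges into a few cells. The penalty is $\pen(k)=C_0n^2\rho^2p_n(k)$, where $C_0$ is a large absolute constant and
$$p_n(k)=\frac{\log k}{D}+\frac{k\sqrt{\log k}}{D\sqrt n}+\frac{k^2\log k\,\log n}{D^2n}.$$
Let $Q^*(A)$ be the maximum of $Q(\cC)-\pen(k)$ over $k$ and over labelings of $A$. Let $Q^*(A,A')$ be the same maximum over pooled partitions. Our statistic is
\begin{equation}\label{eq:T}
T(A,A')=\frac{2}{n^2\rho^2}\{Q^*(A)+Q^*(A')-Q^*(A,A')\}.
\end{equation}

\subsection{An oracle inequality}
Condition on the latent positions, and view $A$ and $P=\rho\Theta$ as vectors indexed by the pairs $u<v$, with the Euclidean norm. For a partition $\cC$, let $\ell(\cC)$ be the squared distance from $P$ to the vectors that are constant on cells, and let $\kappa=\|P\|^2+2\langle P,A-P\rangle$. For a pooled partition, use the concatenated vector $(P,P')$ in both definitions. The pooled value of $\kappa$ is then the sum of the two separate values.

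\begin{proposition}[Uniform estimation of the lack of fit]\label{pro:dev}
If $C_0$ is large enough, then with conditional probability at least $1-48\cdot2^{-n}$, for all $k$ and all separate and pooled partitions,
$$|Q(\cC)-\kappa+\ell(\cC)|\le\tfrac12\{\ell(\cC)+\pen(k)\}.$$
\end{proposition}
The point is that the penalty contains $k\sqrt{n\log k}$, whereas estimating the block means would cost $k^2$. The unknown quantity $\kappa$ fluctuates much more than the penalty, but it cancels in \eqref{eq:T}.

Let $M_n=(W,\mu_n)$, where $\mu_n$ is the empirical law of $x_1,\dots,x_n$. Let $\Theta_z$ be the cell-wise average of $\Theta$ under the labeling $z$. Define
$$e_n(M)=\delta^2(M,M_n)+\min_{k,z}\left\{\frac2{n^2}\|\Theta-\Theta_z\|^2+p_n(k)\right\}.$$
We also need the distance $\hat\delta^2=2n^{-2}\min_\pi\|\Theta-\Theta'^\pi\|^2$, where $\pi$ ranges over permutations and $\Theta'^\pi_{uv}=\Theta'_{\pi(u)\pi(v)}$.

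\begin{lemma}[Couplings and permutations]\label{lem:perm}
$\hat\delta^2/9\le\delta^2(M_n,M_n')\le\hat\delta^2+1/n$.
\end{lemma}

\begin{theorem}[Oracle inequality]\label{thm:oracle}
There is an absolute constant $C$ such that, for any two models, with probability at least $1-48\cdot2^{-n}$,
$$\frac{\delta^2(M,M')}{12}-C\{e_n(M)+e_n(M')\}\le T(A,A')\le54\,\delta^2(M,M')+C\{e_n(M)+e_n(M')\}.$$
\end{theorem}
\begin{proof}
Let $\Lambda$, $\Lambda'$ and $\bar\Lambda$ be the minima of $\ell(\cC)+\pen(k)$ for the first graph, the second graph and the pooled partitions. On the event of Proposition~\ref{pro:dev} we have $\kappa-\frac32\Lambda\le Q^*(A)\le\kappa-\frac12\Lambda$, and likewise for the other two maxima. Hence
\begin{equation}\label{eq:sandwich}
\tfrac12\bar\Lambda-\tfrac32(\Lambda+\Lambda')\le\tfrac12n^2\rho^2\,T\le\tfrac32\bar\Lambda .
\end{equation}
Put $h=\min_\pi\|P-P'^\pi\|^2=n^2\rho^2\hat\delta^2/2$. Given a pooled partition from $(z,z')$, choose $\pi$ with $z'\circ\pi=z$. If $B$ is the vector of pooled cell means, then
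$$h\le2\|P-B\|^2+2\|P'^\pi-B\|^2=2\ell(\cC).$$
So $\bar\Lambda\ge h/2$. Conversely, take $z$ attaining $\Lambda$, take $\pi$ attaining $h$, and set $z'=z\circ\pi^{-1}$. The pooled loss is at most
$$\|P-P_z\|^2+\|P'^\pi-P_z\|^2\le3\|P-P_z\|^2+2h,$$
so $\bar\Lambda\le3\Lambda+2h$. Since $\Lambda\lesssim n^2\rho^2e_n(M)$, inequality \eqref{eq:sandwich} gives
$$\hat\delta^2/4-C\{e_n(M)+e_n(M')\}\le T\le3\hat\delta^2+Ce_n(M).$$
Let $\Delta=\delta(M,M_n)+\delta(M',M_n')$. By Lemma~\ref{lem:perm} and the triangle inequality,
$$\tfrac13\delta^2(M,M')-\Delta^2-1/n\le\hat\delta^2\le18\,\delta^2(M,M')+18\Delta^2 .$$
Finally, $1/n\lesssim p_n(k)$ for every $k$, so $\Delta^2+1/n\lesssim e_n(M)+e_n(M')$.
\end{proof}

\subsection{Calibration and power}
Now let $n$ be arbitrary and fix $J\ge2$. Let $n'$ be the largest power of two not exceeding $n/J$, and suppose that $n'\ge16$. From each graph take $J$ induced subgraphs on fixed disjoint sets of $n'$ nodes. Compute $T$ for every pair among these $2J$ pieces.

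\begin{definition}[The test]
The test $\psi_J$ rejects if every value of $T$ between pieces of different graphs exceeds every value of $T$ between pieces of the same graph.
\end{definition}

Put $\epsilon_n=n^{-2s}\log n$ if $s\le1/4$, and $\epsilon_n=0$ otherwise.

\begin{lemma}[Size of the remainder]\label{lem:rem}
Let $n'$ be a power of two with $n/(2J)\le n'\le n$. Then $\sup_{M\in\cH}\E e_{n'}(M)\lesssim\eta_n+\epsilon_n$. For any fixed model, $\E e_{n'}(M)\to0$ as $n\rho\to\infty$.
\end{lemma}

\begin{theorem}[Level and power]\label{thm:test}
\leavevmode
\begin{enumerate}
\item For any models with $\delta(M,M')=0$, the test $\psi_J$ rejects with probability at most $2/\binom{2J}{J}$.
\item For any fixed models with $\delta(M,M')>0$, its power tends to one as $n\rho\to\infty$.
\item For each $\beta>0$ there is $C=C(\alpha,d,L,J,\beta)$ such that, for large $n$, its power is at least $1-\beta$ whenever $M,M'\in\cH$ and $\delta^2(M,M')\ge C(\eta_n+\epsilon_n)$.
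\end{enumerate}
\end{theorem}
\begin{proof}
Under the null, the $2J$ pieces are independent and identically distributed. Call a division into two groups of $J$ pieces \emph{separating} if all between-group values of $T$ exceed all within-group values. For two distinct divisions, some pair of pieces is together in the first and apart in the second, and some other pair behaves in the opposite way. So at most one division is separating. All $\binom{2J}{J}/2$ divisions are equally likely to be separating, which proves the first claim.

For the other claims, let $e$ be the largest remainder $e_{n'}$ among the pieces. By Theorem~\ref{thm:oracle}, with probability tending to one, all within-graph values are at most $2Ce$ and all between-graph values are at least $\delta^2(M,M')/12-2Ce$. Apply Lemma~\ref{lem:rem} and Markov's inequality to $e$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:tolerant}]
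Suppose $D\le n^\gamma$ with $\gamma<1/2+2s$. The third term of \eqref{eq:eta} is then at least $n^{-b}$, where $b=s(1+2\gamma)/(2s+1)<2s$. Hence $\epsilon_n\lesssim\eta_n$. The test $\psi_4$ has level $1/35$, and Theorem~\ref{thm:test} gives the upper bound in Theorem~\ref{thm:main}.

For tolerant testing, take one piece from each graph and reject if $T\ge64r^2$. By Theorem~\ref{thm:oracle}, apart from the remainder, $T\le54r^2$ under the null and $T\ge75r^2$ under the alternative. Thus $\tilde r_n^2\lesssim\eta_n+\epsilon_n$. If $D\ge n^{1/2+2s}$, then $s\le1/4$ and $\eta_n\lesssim n^{-2s}\log n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
\subsection{Two undetectable block structures}
Consider a finite set of equally likely types, a symmetric matrix $X$ indexed by types with entries in $\{0,\pm1\}$, and the model $W=(1+\lambda X)/2$, where $0<\lambda\le1$. Let $M_0$ be the constant model $W\equiv1/2$, and let $P_0$ be the law of its graph.

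\begin{proposition}[Signed communities]\label{pro:planted}
Let the types be $(a,\varepsilon)\in[k]\times\{\pm1\}$, and let $X_{(a,\varepsilon),(b,\varepsilon')}=\varepsilon\varepsilon'\mathbf 1(a=b)$. There is an absolute constant $k_0$ such that, for large $n$, if
$$k_0\le k\le\sqrt n\qquad\text{and}\qquad\rho\lambda^2\le\frac{k\log k}{8n},$$
then the law of the graph is within total variation distance $1/10$ of $P_0$.
\end{proposition}

\begin{proposition}[Random connectivity]\label{pro:random}
Let the types be $(i,a,\varepsilon)\in\{1,2\}\times[k]\times\{\pm1\}$. Let $B$ be a $k\times k$ matrix of independent uniform signs. Put $X_{(1,a,\varepsilon),(2,b,\varepsilon')}=\varepsilon\varepsilon'B_{ab}$, and put $X=0$ between types with the same first coordinate. Uniformly over
$$\sqrt{n\log n}\le k\le\frac n{\log^6n}\qquad\text{and}\qquad\rho\lambda^2\le\frac{k\sqrt{\log k}}{20\,n^{3/2}},$$
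the law of the graph, averaged over $B$, is at total variation distance $o(1)$ from $P_0$.
\end{proposition}

The squared distance from $M_0$ is $\lambda^2/(4k)$ in the first construction, and $\lambda^2/8$ for every $B$ in the second.

\subsection{Consequences for H\"older classes}
A model with $K$ types whose values have range at most $\lambda$ can be realized in $\cH$ whenever $\lambda\le L2^{-\alpha}K^{-s}$. Indeed, place the types at grid points at mutual distance at least $(2K^{1/d})^{-1}$. On these points, $W$ is $L$-Lipschitz for the metric $\|x-x'\|_\infty^\alpha+\|y-y'\|_\infty^\alpha$. Take a Lipschitz extension, symmetrize it, and truncate it to $[0,1]$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We treat the three terms separately. Each time we fix $M$, and we find a prior on $M'$ under which the law of $A'$ is within total variation distance $1/10$ of its law under $M$. Every test then has total error at least $9/10$. Below, $c$ denotes a small constant.

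\emph{First term.} Take two types, with $W=\lambda_0$ between two nodes of type $1$ and $W=0$ otherwise, where $\lambda_0>0$ is a small constant. Give type $1$ mass $1/2$ under $M$ and mass $1/2+c/\sqrt n$ under $M'$. Even the laws of the $n$ types are within total variation distance $1/10$. Under any coupling, $W\ne W'$ with probability at least $(1/2+c/\sqrt n)^2-1/4$. So $\delta^2(M,M')\ge\lambda_0^2c/\sqrt n$.

\emph{Second term.} Take $M=M_0$, and apply Proposition~\ref{pro:planted} with
$$k=\max\{k_0,\lfloor D^{1/(4s+2)}\rfloor\},\qquad\lambda^2=c\min\{k^{-2s},\,k\log k/D\}.$$
The model lies in $\cH$, and
$$\delta^2(M,M')\gtrsim\min\{k^{-2s-1},\log k/D\}\gtrsim\log(1+D)/D.$$

\emph{Third term.} Put $k_*=(D\sqrt n/\sqrt{\log n})^{1/(2s+1)}$. The third term of \eqref{eq:eta} equals
$$k_*^{-2s}=k_*\sqrt{\log n}/(D\sqrt n).$$
Since $\gamma<1/2+2s$, we have $\lceil k_*\rceil\le n/\log^6n$ for large $n$. If $k_*\ge\sqrt{n\log n}$, apply Proposition~\ref{pro:random} with $k=\lceil k_*\rceil$ and $\lambda^2=ck^{-2s}$. Its hypothesis holds because $\log k\ge\frac12\log n$, and it gives $\delta^2(M,M')\gtrsim k_*^{-2s}$.

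If $k_*<\sqrt{n\log n}$, the third term is dominated by the second. It is at most $\log n/D$, which suffices when $D\ge n^{s/2}$. When $D<n^{s/2}$, we have $Dk_*^{-2s}=\{D(\log n/n)^s\}^{1/(2s+1)}\le1$ for large $n$.
\end{proof}

For Theorem~\ref{thm:tolerant} we use the following known result \citep{VV11,CJKL22}. Let $u$ be uniform on $[k]$. There is $\phi_0>0$ such that for each $\phi\in(0,\phi_0)$ there is $c>0$ with this property: for large $k$, no test based on at most $ck/\log k$ independent draws from $q$ separates $\TV(q,u)\le\phi$ from $\TV(q,u)\ge\phi_0$ with total error at most $1/3$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:tolerant}]
The bound $\tilde r_n^2\gtrsim\eta_n$ follows from Theorem~\ref{thm:main}, because the tolerant null contains the exact null.

For the other bound, let $k$ be a power of two and let $H$ be a symmetric $k\times k$ Hadamard matrix. Let $M_q$ be the model with $W=(1+\lambda H)/2$ and type distribution $q$. We claim that
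\begin{equation}\label{eq:had}
\tfrac14\lambda^2\TV(q,u)^2\le\delta^2(M_u,M_q)\le2\lambda^2\TV(q,u).
\end{equation}
A maximal coupling gives the right inequality. For the left one, fix a coupling $\xi$ and consider the two kernels $H$ as operators on $L^2(\xi)$. Both have Hilbert--Schmidt norm one. The first has operator norm $k^{-1/2}$. The second has the same nonzero singular values as the matrix $(\sqrt{q_a}H_{ab}\sqrt{q_b})$. Row $a$ of this matrix has length $\sqrt{q_a}$, so its nuclear norm is at most $\sum_a\sqrt{q_a}$. The squared distance between the two operators is therefore at least
$$2-2\sum_a\sqrt{q_a/k}=\sum_a(\sqrt{q_a}-k^{-1/2})^2\ge\TV(q,u)^2 .$$

Take $\phi=\phi_0^2/7200$ and $r=\lambda\phi_0/60$. By \eqref{eq:had}, $\TV(q,u)\le\phi$ implies $\delta\le r$, and $\TV(q,u)\ge\phi_0$ implies $\delta\ge30r$. The two graphs can be simulated from $n$ draws from $q$. So for a suitable $k\asymp n\log n$, no test has total error at most $1/3$. This applies to every $\lambda\le ck^{-s}$, which proves $\tilde r_n^2\gtrsim(n\log n)^{-2s}$. The formula for $\omega$ follows by treating $\gamma<1/2+2s$ and $\gamma\ge1/2+2s$ separately.
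\end{proof}

\section{Discussion}
\paragraph{Dense and very rough graphons.} When $n\rho\ge n^{1/2+2s}$, the best block approximation would have about as many blocks as there are nodes, or more. Our test detects squared distances of order $n^{-2s}\log n$, and this is optimal up to logarithms for the tolerant problem. For exact equality, the analogy with discrete distributions \citep{CDVV14} suggests that repeated latent types could be used to do better. We leave this case open.

\paragraph{Computation.} The maxima in \eqref{eq:T} range over exponentially many labelings. The rate achievable in polynomial time remains to be found. The calibration of $\psi_J$ does not depend on the choice of $T$: the level guarantee holds for any symmetric statistic, including a local search approximation of \eqref{eq:T} or a distance between spectral estimates of the two GRDs.

\appendix
\section{Proofs for Section~\ref{sec:test}}
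\begin{lemma}[One cell]\label{lem:cell}
Let $S$ be a sum of $N\ge2$ independent Bernoulli variables with means $P_e\le\rho$. Let $\nu\ge\rho N$, $n\ge16$, $\tau=10(\nu+\log n)$ and $\tilde S=\min\{S,\tau\}$. Put $p=N^{-1}\sum_eP_e$, $V=\sum_e(P_e-p)^2$, $X=S-Np$, and
$$Y=\tilde S(\tilde S-1)-N(N-1)p^2+V-2(N-1)pX .$$
There is an absolute constant $C$ such that, for $|\theta|\le1/(16\tau)$,
$$\E e^{\theta Y}\le1+C\theta^2\nu^2+2n^{-10}.$$
\end{lemma}
\begin{proof}
Let $R$ be defined like $Y$, with $S$ in place of $\tilde S$. Since $\E S(S-1)=N(N-1)p^2-V\in[0,\nu^2]$, we have
$$R=S(S-1)-\E S(S-1)-2(N-1)pX=X^2-\E X^2+(2p-1)X .$$
In particular $\E R=0$, and
\begin{equation}\label{eq:R}
|R|\le S(S-1)+3\nu^2+2\nu S,\qquad|Y|\le\tilde S(\tilde S-1)+3\nu^2+2\nu S .
\end{equation}
On $\{S>\tau\}$ these bounds give $|Y|\le2\tau S$ and $|R|\le2S^2$. So both $e^{\theta Y}$ and $|\theta R|$ are at most $e^S$ there. Moreover,
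$$\E[e^S;S>\tau]\le e^{-\tau}\E e^{2S}\le\exp\{-\tau+(e^2-1)\nu\}\le n^{-10}.$$
On $\{S\le\tau\}$ we have $Y=R$. Using $e^y\le1+y+y^2e^{|y|}$ and $\E R=0$, we obtain
$$\E e^{\theta Y}\le1+2n^{-10}+\theta^2\,\E[R^2e^{|\theta R|};S\le\tau].$$
It remains to bound the last expectation by $C\nu^2$.

Suppose $\nu\le1$. On $\{S\le\tau\}$, \eqref{eq:R} gives $|\theta R|\le S+1$ and $R^2\le C\{S^2(S-1)^2+\nu^2(1+S)^2\}$. The expectation is therefore at most $C\,\E[S(S-1)e^{2S}]+C\nu^2\E e^{2S}$. This is at most $C\nu^2$, because
$$\E[S(S-1)e^{2S}]\le e^4\sum_{e\ne f}P_eP_f\,\E e^{2S}\qquad\text{and}\qquad\E e^{2S}\le C.$$

Suppose $\nu\ge1$. Then $|R|\le2X^2+2\nu$. Bernstein's inequality gives
$$\PP(|X|\ge x)\le2\exp\{-x^2/(2\nu+2x/3)\}.$$
Hence $\E R^4\le C\nu^4$, and $\PP(|X|\ge x)\le2e^{-x^2/\tau}$ for $x\le\tau$. On $\{S\le\tau\}$ we have $|X|\le\tau$ and $2|\theta R|\le X^2/(4\tau)+1$. So $\E[e^{2|\theta R|};S\le\tau]\le C$, and the Cauchy--Schwarz inequality finishes the proof.
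\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:dev}]
Fix $k$ and a partition $\cC$. For a pooled partition, $A$ and $P$ denote the concatenated vectors. There are at most $k^2$ cells. Since $m\ge8$, each satisfies $N_c-1\ge\max\{27,m^2/4\}$ and $N_c\le2m^2$. Apply Lemma~\ref{lem:cell} to each cell, with $\nu=2\rho m^2$. Let $\bar P$ be the cell-wise average of $P$, and write $\ell=\ell(\cC)$. Then
$$\sum_cV_c=\ell,\qquad\sum_cN_cp_c^2=\|P\|^2-\ell,\qquad\sum_cp_cX_c=\langle\bar P,A-P\rangle .$$
It follows that
$$Q(\cC)-\kappa+\ell=-\sum_c\frac{V_c}{N_c-1}-2\langle P-\bar P,A-P\rangle+\sum_c\frac{Y_c}{N_c-1}.$$
The first term is at most $\ell/27$ in absolute value.

The inner product is a sum of independent centered variables bounded by $\rho$, with total variance at most $\rho\ell$. By Bernstein's inequality, with probability at least $1-2e^{-t}$, the second term is at most
$$2\sqrt{2\rho\ell t}+\tfrac43\rho t\le\ell/4+10\rho t$$
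in absolute value.

Call the third term $U$. The $Y_c$ are independent. So Lemma~\ref{lem:cell} gives $\log\E e^{\theta U}\le C\theta^2k^2\rho^2+1$ for $|\theta|\le m^2/(64\tau_k)$. By the Chernoff bound, with probability at least $1-2e^{1-t}$,
$$|U|\le C\left(\rho k\sqrt t+\frac{\tau_kt}{m^2}\right)\le C'\left(\rho k\sqrt t+\rho t+\frac{tk^2\log n}{n^2}\right).$$
Take $t=3n\log k$. The three terms then sum to at most $\ell/2+Cn^2\rho^2p_n(k)$ in absolute value, except with probability $8k^{-3n}$. For each $k$ there are at most $3k^{2n}$ partitions, and $24\sum_kk^{-n}\le48\cdot2^{-n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perm}]
A permutation defines a coupling, and the diagonal entries contribute at most $1/n$. This gives the right inequality.

For the left one, regard $\Theta$ and $\Theta'$ as full matrices, including their diagonals. By Birkhoff's theorem, any coupling of $\mu_n$ and $\mu_n'$ is the law of $(x_u,x'_{\pi(u)})$, with $u$ uniform and $\pi$ an independent random permutation. Let $\pi_1,\pi_2,\pi_3$ be independent copies of $\pi$. Put $\Theta^{ij}_{uv}=\Theta'_{\pi_i(u)\pi_j(v)}$ and $F_{ij}=n^{-1}\|\Theta-\Theta^{ij}\|_F$. For $i\ne j$, $\E F_{ij}^2$ is the cost of the coupling. Permuting rows preserves the Frobenius norm, so $\|\Theta^{12}-\Theta^{11}\|_F=\|\Theta^{32}-\Theta^{31}\|_F$. Therefore
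$$\hat\delta\le F_{11}\le F_{12}+F_{32}+F_{31}.$$
Apply Minkowski's inequality and take the infimum over couplings.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rem}]
\emph{Sampling error.} For $M\in\cH$, we have $\delta^2(M,M_{n'})\le4L^2\inf\E\|x-x'\|_\infty^{2\alpha}$, where the infimum is over couplings of $\mu$ and $\mu_{n'}$. By \citet[Theorem~1]{FG15}, uniformly over $\mu$ on $[0,1]^d$, the expectation of this infimum is at most a constant times $n^{-1/2}$ if $2\alpha>d/2$, $n^{-1/2}\log n$ if $2\alpha=d/2$, and $n^{-2\alpha/d}$ if $2\alpha<d/2$. In each case it is $\lesssim\eta_n+\epsilon_n$.

\emph{Approximation error.} There is a surjection $g:[0,1]\to[0,1]^d$ that is H\"older of order $1/d$ \citep{Milne80}. Choose $t_u$ with $g(t_u)=x_u$. Sort the nodes by $t_u$ and cut them into $k$ consecutive blocks of equal size. The blocks span intervals of lengths $l_a$ with $\sum_al_a\le1$. On the cell $(a,b)$, $\Theta$ varies by at most $C(l_a^s+l_b^s)$. With $\bar s=\min\{s,1/2\}$, this gives
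$$(n')^{-2}\|\Theta-\Theta_z\|^2\lesssim k^{-1}\sum_al_a^{2s}\le k^{-2\bar s}.$$

\emph{Choice of $k$.} Write $\eta=\eta_n$, and note that $\eta\le3$. Let $k$ be the largest power of two with $k\le n'/8$ and $k\le\max\{2,\eta^{-1/(2\bar s)}\}$. Then
$$k^{-2\bar s}\lesssim\eta+n^{-2\bar s}\lesssim\eta+\epsilon_n,\qquad k\lesssim\eta^{-1/(2\bar s)}.$$
Since $p_{n'}(k)\lesssim p_n(k)$, it remains to bound the three terms of $p_n(k)$ by a multiple of $\eta$.

From $\eta\ge\log2/D$ we get $\log k\lesssim\log(1+D)$, which handles the first term. Let $y=k\sqrt{\log k}/(D\sqrt n)$ be the second. If $s\le1/2$, the third term of \eqref{eq:eta} gives $y\lesssim\eta^{-1/(2s)}\eta^{(2s+1)/(2s)}=\eta$. If $s>1/2$, then $y\lesssim\eta^{-1}n^{-1/2}\log(1+D)/D\le\eta$. The last term of $p_n(k)$ is $y^2\log n$. If $k^2\log n\le nD$, it is at most $\log k/D$. Otherwise $k^2>n/\log n$, so $\eta\lesssim k^{-2\bar s}\lesssim1/\log n$, and again $y^2\log n\lesssim\eta$.

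\emph{Arbitrary models.} Given $\varepsilon>0$, choose a symmetric step function $W_0$, with values in $[0,1]$ and with $r$ steps, that is within $\varepsilon$ of $W$ in $L^2(\mu\otimes\mu)$. Compare $M$ with $M_{n'}$ through $(W_0,\mu)$ and $(W_0,\mu_{n'})$. The frequencies of the steps converge, so $\limsup\E\delta^2(M,M_{n'})\lesssim\varepsilon^2$. Sort the nodes by step and cut them into $k$ equal blocks. At most $r$ blocks contain more than one step, so the expected approximation error is $\lesssim\varepsilon^2+r/k$. For fixed $k$, $p_{n'}(k)\to0$ as $D\to\infty$. Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}
We use a truncated second moment argument. Let $\omega$ collect the latent variables, and let $L_\omega$ be the conditional likelihood ratio with respect to $P_0$. For an event $\cB$ concerning $\omega$, put $\tilde L=\E_\omega[L_\omega\mathbf 1_\cB]$. If $\PP(\cB^c)=\varepsilon$ and $\E_0\tilde L^2\le1+\varepsilon'$, then the Cauchy--Schwarz inequality bounds the total variation distance by
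\begin{equation}\label{eq:tv}
\tfrac12\sqrt{\varepsilon'+2\varepsilon}+\tfrac12\varepsilon .
\end{equation}
Write $X_{uv}$ and $X'_{uv}$ for the entries of $X$ at the types of $u$ and $v$ under two independent copies $\omega,\omega'$. The null edge probability is $\rho/2$, so a direct calculation gives
\begin{equation}\label{eq:cross}
\E_0L_\omega L_{\omega'}=\prod_{u<v}(1+\theta X_{uv}X'_{uv}),\qquad\theta=\frac{\rho\lambda^2}{2-\rho}\le\rho\lambda^2 .
\end{equation}
In both proofs, $\cB$ is the event that each label in $[k]$ is used at most $2n/k$ times, separately on each side in Proposition~\ref{pro:random}. By the Chernoff bound, $\PP(\cB^c)\le2ke^{-n/(3k)}=o(1)$. We write $\cB_2$ for the event that $\cB$ holds in both copies. Put $m_0=4n/(k\log k)$, and let $(m)_j$ denote the falling factorial.

\begin{lemma}[Contingency tables]\label{lem:table}
Suppose $k\ge7$ and $m_0\ge16$. Let $(m_{aa'})$ be the counts of at most $n$ independent uniform points in $[k]^2$. For $b\ge0$ and $j\in\{2,3\}$, put
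$$g(m)=1+b\,(m)_j+k^{m/8}\mathbf 1(m>m_0).$$
Then $\E\prod_{a,a'}g(m_{aa'})\le\exp(b\,n^jk^{2-2j}+2k^{-2})$.
\end{lemma}
\begin{proof}
Multinomial counts are negatively associated \citep{JP83}, and $g$ is nonnegative and nondecreasing on the nonnegative integers. So the expectation is at most $\{\E g(m_{11})\}^{k^2}$. We have $\E(m_{11})_j\le(n/k^2)^j$. For $i>m_0$,
$$\PP(m_{11}=i)\le\left(\frac{en}{k^2i}\right)^i\le\left(\frac{e\log k}{4k}\right)^i\le k^{-i/2}.$$
The last term of $g$ therefore has expectation at most $\sum_{i>16}k^{-3i/8}\le2k^{-4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:planted}]
Let node $u$ have types $(a_u,\varepsilon_u)$ and $(a'_u,\varepsilon'_u)$ in the two copies. The variables $\sigma_u=\varepsilon_u\varepsilon'_u$ are independent uniform signs. Group the nodes by $(a_u,a'_u)$. The product \eqref{eq:cross} factorizes over the groups. After averaging over the signs, a group of $m$ nodes contributes
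$$f(m)=\E\prod_{u<v\le m}(1+\theta\sigma_u\sigma_v)=\sum_G\theta^{|G|},$$
where $G$ ranges over the edge sets in the complete graph $K_m$ with all degrees even. Put $\theta_0=k\log k/(8n)\ge\theta$.

If $m\le m_0$, then $\theta_0m\le1/2$. Every such $G$ is an edge-disjoint union of cycles, so
$$f(m)\le\exp\left\{\sum_{l\ge3}\frac{(m)_l\,\theta_0^l}{2l}\right\}\le\exp\{\theta_0^3(m)_3/3\}\le1+\theta_0^3(m)_3 .$$
If $m_0<m\le2n/k$, then $f(m)\le\exp(\theta_0m^2/2)\le k^{m/8}$. On $\cB_2$ no group is larger than $2n/k$. Lemma~\ref{lem:table} now gives
$$\E_0\tilde L^2\le\exp\left(\frac{\log^3k}{512\,k}+\frac2{k^2}\right),$$
which is at most $1.01$ when $k\ge k_0$. Apply \eqref{eq:tv}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:random}]
Condition on the first coordinate of every type. The nodes split into two sides of sizes $n_1,n_2\le n$, and all bounds below are uniform in this split. The latent variables are now $B$, the labels and the signs.

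\emph{Step 1: averaging over the connectivity matrices.} With $\sigma_u=\varepsilon_u\varepsilon'_u$, define the $k\times k$ matrix
$$U_{aa'}=\sum_{u\text{ on side }1}\sigma_u\mathbf 1(a_u=a,\ a'_u=a'),$$
and define $V$ in the same way on side $2$. Put $K=U\otimes V$. Let $\beta={\rm artanh}\,\theta$, so that
\begin{equation}\label{eq:beta}
\beta\le2\theta\le\frac{k\sqrt{\log k}}{10\,n^{3/2}} .
\end{equation}
For $x=\pm1$ we have $1+\theta x=e^{\beta x}/\cosh\beta$. Hence the average of \eqref{eq:cross} over $B$ and $B'$ is
$$Z=(\cosh\beta)^{-n_1n_2}\,\E_{B,B'}\exp\{\beta\,{\rm vec}(B)^\top K\,{\rm vec}(B')\}.$$
On $\cB_2$, all absolute row and column sums of $U$ and $V$ are at most $2n/k$. So the operator norms satisfy $\|U\|,\|V\|\le2n/k$. Since $k\ge\sqrt{n\log n}$, \eqref{eq:beta} gives $\beta\|K\|\le1/2$.

Let $g$ be a standard Gaussian vector. Using $\cosh x\le e^{x^2/2}$ twice,
\begin{align*}
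\E_{B,B'}e^{\beta\,{\rm vec}(B)^\top K{\rm vec}(B')}&\le\E_{B'}e^{\beta^2\|K{\rm vec}(B')\|^2/2}=\E_g\E_{B'}e^{\beta g^\top K{\rm vec}(B')}\\
&\le\E_ge^{\beta^2\|K^\top g\|^2/2}=\det(I-\beta^2KK^\top)^{-1/2}.
\end{align*}
Next use $-\log(1-x)\le x+x^2$ for $0\le x\le1/4$, and $\log\cosh\beta\ge\beta^2/2-\beta^4/12$. With $\Xi=\beta^2\big|\|K\|_F^2-n_1n_2\big|$, we obtain on $\cB_2$
\begin{equation}\label{eq:Z}
\log Z\le\frac\Xi2+\frac{\beta^2\|K\|^2}2(\Xi+\beta^2n^2)+\frac{\beta^4n^2}{12}\le\Xi+\beta^4n^2(\|K\|^2+1).
\end{equation}
Here $\beta^4n^2=o(1)$, and $\beta^4n^2(\|K\|^2+1)\le\log^2n$ on $\cB_2$.

\emph{Step 2: an exponential moment.} Put $N_U=\|U\|_F^2-n_1$ and $N_V=\|V\|_F^2-n_2$. Let $m_{aa'}$ be the number of nodes on side $1$ with labels $(a,a')$, so that $N_U=\sum_{a,a'}(U_{aa'}^2-m_{aa'})$. Given the labels, these summands are independent. Each has the form $\Sigma^2-m$, where $\Sigma$ is a sum of $m$ independent signs. It has mean zero and variance $2(m)_2$, and it lies between $-m$ and $m^2$. Let $\zeta=k\log k/(16n)$.

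If $m\le m_0$, then $\zeta m\le1/4$. The inequality $e^x\le1+x+x^2$ for $x\le1$ gives $\E e^{-\zeta(\Sigma^2-m)}\le1+2\zeta^2(m)_2$. For $m\ge2$, Gaussian comparison gives
$$\E e^{\zeta(\Sigma^2-m)}\le e^{-\zeta m}(1-2\zeta m)^{-1/2}\le e^{2\zeta^2m^2}\le1+6\zeta^2(m)_2,$$
and for $m\le1$ the summand vanishes. If $m_0<m\le2n/k$, both exponentials are at most $e^{\zeta m^2}\le k^{m/8}$.

Let $\cB_U$ and $\cB_V$ be the parts of $\cB_2$ that concern the two sides. By Lemma~\ref{lem:table}, for large $n$,
\begin{equation}\label{eq:mgf}
\E[e^{\zeta|N_U|};\cB_U]\le2\exp(6\zeta^2n^2/k^2+2k^{-2})\le e^{\log^2n}.
\end{equation}
The same holds for $N_V$. On $\cB_2$ we have $|N_V|\le2n^2/k$. So, by \eqref{eq:beta},
$$\Xi=\beta^2|n_2N_U+n_1N_V+N_UN_V|\le\frac{3\beta^2n^2}k(|N_U|+|N_V|)\le\frac\zeta2(|N_U|+|N_V|).$$
The two sides are independent, and therefore $\E[e^{2\Xi};\cB_2]\le e^{2\log^2n}$.

\emph{Step 3: typical configurations.} Let $\mathcal G$ be the event that
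$$|N_U|,|N_V|\le\frac nk\log^2n\qquad\text{and}\qquad\|U\|,\|V\|\le\frac n{k\log n}.$$
On $\cB_2\cap\mathcal G$, \eqref{eq:beta} and $k\le n/\log^6n$ give
$$\Xi\le\frac{2k\log^3n}n+\frac{\log^5n}n=o(1),\qquad\beta^4n^2\|K\|^2\le\frac1{\log^2n}.$$
So $Z\le1+o(1)$ on this event, by \eqref{eq:Z}.

We now bound the probability that $\mathcal G$ fails. By \eqref{eq:mgf}, Markov's inequality and $\log k\ge\frac12\log n$,
$$\PP\left(|N_U|>\tfrac nk\log^2n,\ \cB_U\right)\le\exp(\log^2n-\log^3n/32).$$
Given labels in $\cB_U$, the matrix $U$ is a Rademacher series whose variance parameter is at most $2n/k$. The tail bound for rectangular series \citep[Theorem~1.5]{Tropp12} then gives
$$\PP\left(\|U\|>\frac n{k\log n},\ \cB_U\right)\le2k\exp\left(-\frac n{4k\log^2n}\right)\le2k\exp(-\log^4n/4).$$
The same bounds hold for $V$. Hence $\PP(\cB_2\setminus\mathcal G)\le\exp(-\log^3n/50)$ for large $n$. By \eqref{eq:Z}, Step 2 and the Cauchy--Schwarz inequality,
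$$\E[Z;\cB_2\setminus\mathcal G]\le e^{\log^2n}\,\E[e^{2\Xi};\cB_2]^{1/2}\,\PP(\cB_2\setminus\mathcal G)^{1/2}\le\exp(2\log^2n-\log^3n/100)=o(1).$$
Thus $\E_0\tilde L^2=\E[Z;\cB_2]\le1+o(1)$. Apply \eqref{eq:tv}, and average over the split into sides.
\end{proof}

\end{document}
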